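\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}

\title{Rings of invariants and Steenrod's realization problem for spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which rings of polynomial invariants over $\F$, $p$ odd, are the cohomology of a spectrum, regarded only as modules over the Steenrod algebra. We prove that the group must lift to $\Z/p^2$. The same conclusion follows from realizing any nonzero Steenrod-invariant ideal, and inseparable forms of rings of invariants are never realized. For $p\geq5$ we deduce that an unstable polynomial algebra is the cohomology of a spectrum if and only if it is the cohomology ring of a space, and that this is decided by the Jordan forms of the elements of order $p$.
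\end{abstract}

\maketitle

\section{Introduction and statement of results}

Steenrod \cite{Ste} asked which polynomial algebras are the cohomology rings of spaces. At odd primes the answer came through invariant theory. Adams and Wilkerson \cite{AW} related unstable algebras to rings of invariants of subgroups of $GL_n(\F)$. Dwyer, Miller and Wilkerson \cite{DMW} proved that a polynomial cohomology ring is the ring of invariants of a group that lifts to the $p$--adic integers, and Notbohm \cite{Not} completed the list of examples (see also \cite{AG}). The Dickson algebras had been treated earlier by Smith and Switzer \cite{SS}.

Rings of invariants also arise with no space attached. Pengelley and Williams \cite{PW} construct bialgebras $\mathcal K$ and $\widetilde{\mathcal K}$ of lower-indexed Steenrod operations with a Nishida action. Their components of length $n$ are dual, over the Steenrod algebra, to the invariants of $GL_n(\F)$ and of its subgroup of determinant $\pm1$. Are such modules the homology of anything? The weakest reasonable form of this question asks only for a spectrum, and ignores the multiplication. The arguments of \cite{DMW} then no longer apply, since they use cup products and mapping spaces. Secondary operations \cite{Liu} rule out modules with suitable gaps, such as Dickson algebras of rank at least three, but they offer no general criterion.

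We shall see that the group is nevertheless visible to stable homotopy theory. For polynomial algebras and $p\geq5$, the stable problem turns out to have exactly the same answer as Steenrod's. We know of no earlier stable version of the lifting theorem of \cite{DMW}.

Throughout, $p$ is odd, cohomology has coefficients in $\F$, and spectra are bounded below. We write $\cP$ for the algebra of reduced powers. A $\cP$--module concentrated in even degrees is regarded as a module over the Steenrod algebra with trivial Bockstein. Let $\T$ be a torus of rank $n$, and put
\[
V=H_2(B\T;\F),\qquad S=H^*B\T=\F[V].
\]
Thus the linear forms, the elements of $V^*$, have degree $2$.

\begin{definition}
A module over the Steenrod algebra is \emph{stably realizable} if it is isomorphic to $H^*X$ for a spectrum $X$. An \emph{unstable domain} is a connected, finitely generated unstable algebra that is an integral domain. It is necessarily concentrated in even degrees. An ideal is \emph{invariant} if it is homogeneous and closed under $\cP$.
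\end{definition}

Unstable domains are described by the following known theorem.

\begin{theorem}[\cite{AW,Wil,Neu}]\label{structure}
An unstable domain $R$ of Krull dimension $n$ embeds in $S$, with $S$ finite over $R$. There are a basis $y_1,\dots,y_n$ of $V^*$, powers $q_1\geq\dots\geq q_n\geq1$ of $p$, and a group $G\subseteq GL(V)$ preserving
\[
S'=\F[y_1^{q_1},\dots,y_n^{q_n}],
\]
such that the integral closure of $R$ is $(S')^G$.
\end{theorem}

\begin{definition}
We call $G$ the \emph{Weyl group} of $R$, and we call $R$ \emph{separable} if all $q_i=1$. The integrally closed separable domains are thus the rings $S^G$. We say that $G$ \emph{lifts to $\Z/p^2$} if its inclusion in $GL_n(\F)$ lifts to a homomorphism $G\to GL_n(\Z/p^2)$.
\end{definition}

In the next two theorems the ideal may be $R$ itself.

\begin{theorem}[proved in Section \ref{sec-a}]\label{lifting}
Let $R$ be a separable unstable domain. If some nonzero invariant ideal of $R$ is stably realizable, then the Weyl group of $R$ lifts to $\Z/p^2$.
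\end{theorem}

\begin{theorem}[proved in Section \ref{sec-b}]\label{separable}
If some nonzero invariant ideal of an unstable domain $R$ is stably realizable, then $R$ is separable.
\end{theorem}

For polynomial algebras these necessary conditions are sufficient, and even produce a space.

\begin{theorem}[proved in Section \ref{sec-c}]\label{main}
Let $p\geq5$, and let $R$ be an unstable algebra that is polynomial on finitely many generators of positive degree. The following are equivalent.

{\rm(a)} $R$ is isomorphic, as an unstable algebra, to the cohomology of a space.

{\rm(b)} $R$ is stably realizable.

{\rm(c)} $R\cong S^G$ for a group $G$ that lifts to $\Z/p^2$.

{\rm(d)} $R\cong S^G$ for a group $G$ in which all Jordan blocks of all elements of order $p$ have size $1$, $p-1$ or $p$.
\end{theorem}

In particular, for $p\geq5$ the tables of \cite{Not,AG} also list the possible degrees of generators in the stable problem. In low rank we need not assume that the algebra is polynomial.

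\begin{corollary}[proved in Section \ref{sec-c}]\label{lowrank}
An integrally closed unstable domain of Krull dimension $n\leq p-2$ is stably realizable if and only if it is $S^G$ for a group $G$ of order prime to $p$.
\end{corollary}

The groups considered in \cite{PW} all contain the group $\widehat T_n$ of unipotent upper triangular matrices.

\begin{corollary}[proved in Section \ref{sec-c}]\label{kam}
Let $n\geq2$ and $(n,p)\neq(2,3)$. If $\widehat T_n\subseteq G\subseteq GL_n(\F)$, then no nonzero invariant ideal of $S^G$ is stably realizable. For $n\geq1$, each of $\mathcal K_{n,*}$ and $\widetilde{\mathcal K}_{n,*}$, with its Nishida action, is the homology of a spectrum exactly when $n=1$ or $(n,p)=(2,3)$.
\end{corollary}

Here is the idea behind Theorem \ref{lifting}. A spectrum $X$ deforms its homology to the comodule $BP_*X/I^2$, where $I=(p,v_1,v_2,\dots)$. There need be no map from $B\T$ to $X$. We show that there is one at the level of these deformations, after discarding a part supported on the rational hyperplanes of $V$. The preimage of $G$ in $GL_n(\Z/p^2)$ permutes such maps, and the stabilizer of a suitable equivalence class is a lift of $G$.

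\begin{remark}
We do not prove a converse to Theorem \ref{lifting}, and we do not treat $p=2$. Nor do we know whether (a) and (b) of Theorem \ref{main} are equivalent for $p=3$. There (c) does not imply (a). A transvection in $GL_2(\mathbb F_3)$ generates a group that lifts, and its invariants are polynomial on generators of degrees $2$ and $6$, which no space realizes \cite{AG}.
\end{remark}

\section{Proof of Theorem \ref{lifting}}\label{sec-a}

Let $R\subseteq S$ be as in Theorem \ref{structure}, and let $M$ be a nonzero invariant ideal of $R$. Separability will not be used until Lemma \ref{complement}. Let $K$ be the field of fractions of $S$, let $\omega$ be the product of all nonzero linear forms, and set
\[
M_0=M\cap\omega S .
\]
This is an invariant ideal of $R$, and it is nonzero because $S$ is integral over $R$. With a new variable $w$ of degree $2$, let $F\subseteq\F[w]$ be the $\cP$--submodule spanned by the $w^{p^i}$, $i\geq0$. We regard $F\otimes M_0$ as a submodule of $S[w]$.

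We use two properties of Lannes' functor $T_V$, the left adjoint of $H^*BV\otimes-$ on unstable modules \cite{Lan}. First, it is exact and commutes with suspension. Second, if $\F[U]$ is a polynomial algebra on generators of degree $2$, then
\[
T_V\F[U]=\prod_{\varphi\colon U^*\to V^*}\F[U],
\]
and the unit of the adjunction has components $(\varphi\otimes1)\Delta$. Here $\Delta$ is the coproduct, and a linear map $\varphi$ is extended to an algebra map $\F[U]\to S\subseteq H^*BV$.

An \emph{operator of order $k$} on $\F[U]$ will mean an $\F$--linear combination of the divided partial derivatives $\partial^{(\alpha)}$ with $|\alpha|=k$. These are the maps $(1\otimes\lambda)\Delta$, for $\lambda$ a functional on degree $2k$.

\begin{lemma}\label{maps}
Let $A\subseteq\F[U]$ be a $\cP$--submodule, $B$ an unstable module, and $f\colon A\to S\otimes B$ a map of unstable modules. For each functional $\lambda$ on $B^{2k}$ there are operators $\delta_\varphi$ of order $k$ such that
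\[
(1\otimes\lambda)f=\sum_{\varphi\colon U^*\to V^*}\varphi\circ\delta_\varphi\qquad\text{on }A.
\]
\end{lemma}

\begin{proof}
Compose the adjoint $T_VA\to B$ of $f$ with $\lambda$. By exactness the resulting functional extends to $(T_V\F[U])^{2k}$. Now use the description of the unit, and its naturality.
\end{proof}

We also need a variant of Dedekind's theorem on the independence of homomorphisms.

\begin{lemma}\label{dedekind}
Let $\varphi_0,\dots,\varphi_k\colon B\to K$ be homomorphisms of commutative $\F$--algebras, with $\varphi_i\neq\varphi_0$ for $i>0$. Let $\delta_i\colon B\to K$ be a derivation along $\varphi_i$, and let $a_i\in K$. If $\sum_i(a_i\varphi_i+\delta_i)$ vanishes on an ideal $\mathfrak a$ with $\varphi_0(\mathfrak a)\neq0$, then $\delta_0=0$.
\end{lemma}

\begin{proof}
Extend all the maps $K$--linearly to $K\otimes B$. The kernel $\mathfrak m_i$ of $\varphi_i$ is maximal, and $a_i\varphi_i+\delta_i$ kills $\mathfrak m_i^2$. Since $\mathfrak m_i\neq\mathfrak m_0$ for $i>0$, we can choose $u\equiv1$ mod $\mathfrak m_0^2$ with $u\in\mathfrak m_i^2$ for all $i>0$. Evaluating the sum on $um$ gives $(a_0\varphi_0+\delta_0)(m)=0$ for all $m\in\mathfrak a$. Replacing $m$ by $bm$ now gives $\delta_0(b)\varphi_0(m)=0$.
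\end{proof}

The next lemma is the reason for passing from $M$ to $M_0$. Its proof uses the residue map of Singer (see \cite{LS}), in the manner of the work of Lannes and Zarati on destabilization \cite{LZ}.

\begin{lemma}\label{ext}
Every extension of $\cP$--modules
\[
0\longrightarrow\Sigma^2S\longrightarrow E\longrightarrow F\otimes M_0\longrightarrow0
\]
splits.
\end{lemma}

\begin{proof}
{\bf Step One ($E$ is unstable).} Let $y$ be a further variable of degree $2$. For $x\in E^{2d}$ put
\[
\St(x)=\sum_{i\geq0}(-1)^{d-i}y^{(p-1)(d-i)}\otimes P^ix ,
\]
an element of the degreewise completion of $\F[y^{\pm1}]\otimes E$. The same formula applies in any evenly graded $\cP$--module. On an unstable module it is the generating series for the lower-indexed operations $d_j$ of \cite{PW}. On a polynomial algebra it is multiplicative, and $\St(\ell)=\prod_{a\in\F}(\ell+ay)$ for a linear form $\ell$. With $P_t=\sum t^kP^k$, we have
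\begin{equation}\label{adem}
P_t\St(x)=\sum_{b\geq0}t^{pb}(1+ty^{p-1})^{(p-1)(d-b)}\St(P^bx).
\end{equation}
This is a power series form of the Adem relations (cf \cite{BM,PW}). To check it, note that it holds for a linear form and that both sides are multiplicative. After division by $(-1)^dy^{(p-1)d}(1+ty^{p-1})^{(p-1)d}$ it no longer involves $d$. It is therefore a family of identities in $\cP$, since operations are detected on products of linear forms.

By \eqref{adem}, the span $\cR E$ of the elements $y^{(p-1)j-1}\St(x)$, for $j\geq1$ and $x\in E$, is a $\cP$--module. Define $\cR(F\otimes M_0)\subseteq S[w,y]$ in the same way. Let $\res$ extract the coefficient of $y^{-1}$. It commutes with $\cP$, because
\[
\binom{-1-k(p-1)}{k}=\pm\binom{kp}{k}\equiv0\pmod p\qquad\text{for }k>0.
\]
Moreover
\begin{equation}\label{residue}
\res\big(y^{(p-1)j-1}\St(x)\big)=(-1)^jP^{d+j}x .
\end{equation}
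Since $F\otimes M_0$ is unstable, these residues lie in $\Sigma^2S$.

The kernel of the surjection $\cR E\to\cR(F\otimes M_0)$ is $\cR\Sigma^2S$. Indeed, looking at the highest power of $y$ shows that a finite sum $\sum_jy^{(p-1)j-1}\St(m_j)$ vanishes only if every $m_j$ does. Since $\Sigma^2S$ is unstable, $\res$ vanishes on this kernel. So $\res$ induces a map of $\cP$--modules
\[
\cR(F\otimes M_0)\longrightarrow S .
\]
By Lemma \ref{maps} with $k=0$, this map is a linear combination of substitutions $\varphi\colon V^*\oplus\langle w,y\rangle\to V^*$. Every element of its domain is divisible by $y\St(\omega)$, and hence by every nonzero form in $V^*\oplus\langle y\rangle$. That space has dimension $n+1$, so each $\varphi$ kills one of these forms. The map is therefore zero, and \eqref{residue} shows that $E$ is unstable.

{\bf Step Two (the splitting).} The module $T_VE$ is concentrated in even degrees, being an extension of a submodule of $T_VS[w]$ by $\Sigma^2T_VS$. Hence every functional on $(T_VE)^2$ defines a map of unstable modules $T_VE\to\Sigma^2\F$. By exactness of $T_V$, the inclusion $\Sigma^2S\to H^*BV\otimes\Sigma^2\F$ therefore extends to $E$. The projection $H^*BV\to S$ that kills the exterior generators commutes with $\cP$. Composing with it gives a retraction of $E$ onto $\Sigma^2S$.
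\end{proof}

We now bring in topology. Recall that $I=(p,v_1,v_2,\dots)\subseteq BP_*$ is an invariant ideal, and that $BP_*BP$--comodules killed by $I$ are comodules over the dual of $\cP$. Those that are bounded below and of finite type may be dualized to $\cP$--modules. One such comodule is $Q=I/I^2$, with basis $v_0=p,v_1,v_2,\dots$. We have
\begin{equation}\label{pseries}
[p](y)\equiv\sum_{i\geq0}v_iy^{p^i}\pmod{I^2}.
\end{equation}
So the $p$--th power map of $\mathbb{C}P^\infty$ induces a comodule map $\widetilde H_*\mathbb{C}P^\infty\to Q\otimes H_2\mathbb{C}P^\infty$, sending the generator of degree $2p^i$ to $v_i$ and the other generators to zero. This identifies the dual of $Q$ with $\Sigma^{-2}F$, with $w^{p^i}$ dual to $v_i$.

Suppose that $H^*X\cong M$, and let $C$ be the mod $p^2$ Moore spectrum. The groups $H_*(X;\Z/p^2)$ are free over $\Z/p^2$ and lie in even degrees. By the Atiyah--Hirzebruch spectral sequence, $BP_*(X\wedge C)$ is free over $BP_*/p^2$. Thus
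\[
N=BP_*(X\wedge C)/I^2\qquad\text{and}\qquad N_\T=BP_*(B\T)/I^2
\]
are comodules that are free over $BP_*/I^2$, and there are exact sequences
\begin{gather*}
0\to Q\otimes H_*X\to N\to H_*X\to0,\\
0\to Q\otimes H_*B\T\to N_\T\to H_*B\T\to0.
\end{gather*}
Let $M_0^\perp\subseteq H_*X$ be the annihilator of $M_0$, and put $N'=N/(Q\otimes M_0^\perp)$. This is an extension of $H_*X$ by $IN'=Q\otimes M_0^\vee$, where $M_0^\vee$ is the graded dual. Let $\pi\colon H_*B\T\to H_*X$ be dual to the inclusion $M\subseteq S$.

\begin{lemma}\label{torsor}
The set $\Theta$ of comodule maps $N_\T\to N'$ that reduce to $\pi$ modulo $I$ is nonempty. It is a torsor under
\[
\cH=\Hom_\cP(F\otimes M_0,\Sigma^2S).
\]
\end{lemma}

(So $B\T$ maps to $X$ to first order, provided that we test the first order terms only against $M_0$.)

\begin{proof}
Let $Y$ be the fibre product of $N_\T$ and $N'$ over $H_*X$. The subcomodule $IY$ is the graph of the map $Q\otimes H_*B\T\to Q\otimes M_0^\vee$ induced by $\pi$. Hence there is an exact sequence
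\[
0\to Q\otimes M_0^\vee\to Y/IY\to H_*B\T\to0 .
\]
Its dual is a double desuspension of an extension as in Lemma \ref{ext}, so it splits. The preimage in $Y$ of the image of a splitting is the graph of an element of $\Theta$.

Two elements of $\Theta$ differ by an arbitrary comodule map $N_\T\to IN'$. Such a map factors through $H_*B\T$, and dualizes to an element of $\cH$.
\end{proof}

Integer matrices act on $B\T$. By \eqref{pseries}, $[p^2](y)\equiv0$ mod $I^2$, so their action on $N_\T$ depends only on their classes mod $p^2$. In particular $GL_n(\Z/p^2)$ acts on $N_\T$.

For $c\in\End(V)$, let $D_{c,i}$ be the derivation of $S$ with $D_{c,i}(\ell)=(c^*\ell)^{p^i}$ for $\ell\in V^*$. The formal sum of $y$ with an element $z\equiv0$ mod $I$ is $y+z$ mod $I^2$. So \eqref{pseries} shows that $1+pc$ acts on $BP^*(B\T)/I^2$ as
\[
1+\sum_{i\geq0}v_iD_{c,i}.
\]

Let $\widehat G$ be the preimage of $G$ in $GL_n(\Z/p^2)$. Since $M\subseteq S^G$, it acts on $\Theta$ by precomposition, compatibly with the action of $G$ on $\cH$ through $S$. The element $1+pc$ of the kernel of $\widehat G\to G$ acts as translation by $D_c\in\cH$, where
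\[
D_c(w^{p^i}\otimes m)=D_{c,i}(m).
\]

\begin{lemma}\label{complement}
If $R$ is separable, then $c\mapsto D_c$ is injective, and its image has a $G$--stable complement $\cH'$ in $\cH$.
\end{lemma}

\begin{proof}
Define $\varepsilon\in\cH$ by $\varepsilon(w\otimes m)=m$ and $\varepsilon(w^{p^i}\otimes m)=0$ for $i>0$. By Lemma \ref{maps} with $k=1$, each element of $\cH$ is a sum of maps
\[
w^{p^i}\otimes m\longmapsto a\,\varphi\big(\varepsilon(w^{p^i}\otimes m)\big)+\varphi(w)^{p^i}\varphi(\partial_\xi m),
\]
with $a\in\F$, $\xi\in V$ and $\varphi\colon V^*\oplus\langle w\rangle\to V^*$. Each $m\in M_0$ is divisible by the square of every nonzero linear form. So such a map is zero unless $\varphi$ is invertible on $V^*$. It follows that $\cH$ is spanned by the maps $h\circ\varepsilon$ and $h\circ D_c$, for $h\in GL(V)$ acting on $S$.

Let $\cH'$ be spanned by all the $h\circ\varepsilon$, and by the $h\circ D_c$ with $h\notin G$. It is $G$--stable. If $g\in G$, then $g\circ D_c=D_{c'}$ for a conjugate $c'$ of $c$, because $g$ fixes $M_0$. Hence $\cH'$ and the $D_c$ span $\cH$.

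Suppose that $D_c\in\cH'$. Evaluating on $w^p\otimes m$ gives a relation
\[
D_{c,1}=\sum_{h\notin G}h\circ D_{c_h,1}\qquad\text{on }M_0 .
\]
The field of fractions of $R$ is $K^G$, so no $h\notin G$ is the identity on $R$. By Lemma \ref{dedekind}, $D_{c,1}$ vanishes on $R$. As $K$ is separable over $K^G$, it vanishes on $S$, and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
The group $\widehat G$ acts on the nonempty set $\Theta/\cH'$. By Lemmas \ref{torsor} and \ref{complement}, the kernel of $\widehat G\to G$ acts on this set simply transitively. The stabilizer of any point therefore maps isomorphically onto $G$.
\end{proof}

\section{Proof of Theorem \ref{separable}}\label{sec-b}

We keep the notation of Section \ref{sec-a}. The obstruction will now come from multiplying by a circle in the direction of greatest inseparability.

\begin{proof}[Proof of Theorem \ref{separable}]
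Suppose that $q=q_1>1$, and put $r=q/p$. Write $\partial^{(j)}$ for the divided derivatives with respect to $y_1$, and $\partial=\partial^{(1)}$. Since $M\subseteq S'$, we have $\partial^{(j)}M=0$ for $0<j<q$.

Choose $\theta\in\Theta$, using Lemma \ref{torsor}. Lift $y_1,\dots,y_n$ to a basis of the characters of $\T$; after rescaling $y_1$ this is possible. The circle dual to $y_1$ gives a multiplication $B\T\times\mathbb{C}P^r\to B\T$, and so a comodule map
\[
\mu\colon N_\T\otimes_{BP_*}\widetilde{BP}_*\mathbb{C}P^r\longrightarrow N_\T .
\]
Modulo $I$, the composite $\theta\mu$ is dual to $m\mapsto\sum_{j=1}^r\partial^{(j)}m\otimes t^j=0$, where $t$ generates $H^2\mathbb{C}P^r$. Thus $\theta\mu$ takes values in $IN'$ and kills all multiples of $I$. It dualizes to a map of unstable modules
\[
f\colon F\otimes M_0\longrightarrow S\otimes\Sigma^2\widetilde H^*\mathbb{C}P^r .
\]
Let $\Lambda(m)\in S$ be the coefficient of $t^r$ in $f(w\otimes m)$. We compute $\Lambda$ in two ways.

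First, let $m\in M_0$. Make $\Z/p^2$ a $BP_*$--module by sending $v_i$ to zero for $i>0$. Lift $m\colon H_*X\to\F$ to a $BP_*$--linear map $N\to\Z/p^2$. This map kills $Q\otimes M_0^\perp$, so it is defined on $N'$. Its composite with $\theta$ is a polynomial $\widehat m\in H^*(B\T;\Z/p^2)$ lifting $m$. On $IN'$ our functional extracts the coefficient of $v_0=p$ and pairs it with $m$. Hence
\[
\partial^{(r)}\widehat m=p\,\Lambda(m).
\]
Write $m=\sum_ky_1^{qk}m_k$ and $\widehat m=\sum_ky_1^{qk}\widehat m_k+pz$, where $m_k$ and its lift $\widehat m_k$ do not involve $y_1$. For $k\geq1$,
\[
\binom{qk}{r}=pk\binom{qk-1}{r-1}\equiv pk\pmod{p^2},
\]
so
\[
\Lambda(m)=\sum_{k\geq1}k\,y_1^{qk-r}m_k+\partial^{(r)}z .
\]
Let $\Pi$ project $S$ onto the span of the monomials whose exponent of $y_1$ is congruent to $-r$ mod $q$. Then $\Pi\partial^{(r)}=0$, since $\binom{qk}{r}\equiv0$ mod $p$. We obtain
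\begin{equation}\label{cartier}
\Pi\Lambda(m)=y_1^{q-r}\partial^{(q)}m .
\end{equation}

Second, Lemma \ref{maps} gives $\Lambda(m)=\sum_\varphi\varphi(\delta_\varphi(wm))$, with each $\delta_\varphi$ of order $r+1$. Since $r+1<q$, the operators $\delta_\varphi$ commute with multiplication by $q$--th powers, as does $\Pi$.

Let $B$ be the ring of all $s\in S$ with $s^q\in R$. Fix a nonzero $m\in M_0$, and put $u_\varphi=\Pi\varphi(\delta_\varphi(wm))$. Comparing the two calculations of $\Pi\Lambda(s^qm)$ gives
\[
\sum_\varphi\varphi(s)^qu_\varphi=s^q\,y_1^{q-r}\partial^{(q)}m+(\partial s)^q\,y_1^{q-r}m\qquad\text{for all }s\in B.
\]
The last term is a derivation along the homomorphism $s\mapsto s^q$, and all the other terms are multiples of homomorphisms. By Lemma \ref{dedekind}, $\partial B=0$.

But $q$ is the largest of the $q_i$, so $(S^G)^q\subseteq(S')^G$. If $a$ is a nonzero element of the conductor of $R$ in its integral closure, it follows that $aS^G\subseteq B$. So $\partial$ vanishes on $K^G$, and hence on $K$. This is absurd.
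\end{proof}

\section{Proofs of Theorem \ref{main}, Corollary \ref{lowrank} and Corollary \ref{kam}}\label{sec-c}

We begin with a well-known restriction on lifting.

\begin{lemma}\label{jordan}
If $g$ has order $p$ and $\langle g\rangle$ lifts to $\Z/p^2$, then $g$ has no Jordan block of size $j$ with $2\leq j\leq p-2$.
\end{lemma}

\begin{proof}
Let $x=g-1$ act on the lift. Then $x^p=-pxu(x)$, where $u$ is an integral polynomial with $u(0)=1$. Suppose that $v$ generates such a block $B$, and lift it to $\widetilde v$. Then $x^j\widetilde v=p\widetilde z$ for some $\widetilde z$, with reduction $z\in V$. Calculating $x^p\widetilde v$ in two ways gives $x^{p-j}z=-xu(x)v$ in $V$. After projection to $B$, the left side lies in $x^2B$ and the right side does not.
\end{proof}

Our remaining task is mainly to show that (d) implies (a) in Theorem \ref{main}. A \emph{reflection} is an element $s$ with $s-1$ of rank one. We write $s(v)=v-\alpha_s(v)a_s$, and call $a_s$ its root. We quote three results.

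The first is a theorem of Serre \cite[Chapter V, \S5, Exercises 7 and 8]{Bou}. If $S^G$ is polynomial, then the stabilizer in $G$ of any vector, and in particular $G$ itself, is generated by reflections.

The second is the classification of Wagner \cite{Wag1,Wag2} and Zalesskii and Serezhkin \cite{ZS}, which is collected in \cite{KM}. We need only the following case. Let $p\geq5$, and let $\Gamma\subseteq GL_d(\F)$ be absolutely irreducible, generated by diagonalizable reflections, and of order divisible by $p$. Then, up to conjugacy, one of the following holds.
\begin{enumerate}
\item $\Gamma$ contains $SL_d(\F)$.
\item $d\geq3$ and $\Omega_d(\F)\subseteq\Gamma\subseteq O_d(\F)$, for a nondegenerate quadratic form.
\item $\Gamma$ is a symmetric group $\Sigma_m$, acting on the nontrivial composition factor of $\F^m$.
\item $\Gamma$ is a monomial group $G(m,k,d)$, with $m\geq2$ dividing $p-1$.
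\item $\Gamma$ is a reduction mod $p$ of one of the Shephard--Todd groups $G_{23},\dots,G_{37}$.
\end{enumerate}

The third is the existence theorem for $p$--compact groups \cite{Not}, \cite[Theorems 1.1, 1.8 and 12.1]{AGMV}. Let $W\subseteq GL(L)$ be a finite reflection group on a $\Z_p$--lattice, with $\Z_p[L]^W$ polynomial. Then there is a space whose cohomology is the unstable algebra $\Z_p[L]^W\otimes\F$.

\begin{proposition}\label{padic}
Let $p\geq5$. Suppose that $S^G$ is polynomial and that $G$ satisfies the condition on Jordan blocks in Theorem \ref{main}{\rm(d)}. Then $G$ lifts to a finite reflection group $W\subseteq GL_n(\Z_p)$.
\end{proposition}

\begin{proof}
The hypothesis on Jordan blocks has two consequences.
\begin{enumerate}
\item[(i)] If $g\in G$ and $(g-1)^{p-2}=0$, then $g=1$.
\item[(ii)] A product of two reflections of $G$ has order prime to $p$.
\end{enumerate}
For (ii), a power $g$ of order $p$ would have $g-1$ of rank at most two, so that $(g-1)^3=0$. By (i) there are no transvections in $G$, so all its reflections are diagonalizable.

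{\bf Step One (components).} Join two reflections $s,t\in G$ if $\alpha_s(a_t)\neq0$. This relation is symmetric: if $\alpha_s(a_t)=0$ and $\alpha_t(a_s)\neq0$, then $t^{-1}sts^{-1}$ is a transvection. For each connected component of the resulting graph, let $G_i$ be the group it generates and $U_i$ the span of its roots. Put
\[
Z_i=U_i\cap V^{G_i},\qquad H_i=U_i/Z_i,\qquad d_i=\dim H_i .
\]
Different $G_i$ commute, and $G_j$ acts trivially on $U_i$ for $j\neq i$. Over any extension field, a nonzero submodule of $H_i$ contains a root, and by connectedness it then contains them all. So $H_i$ is absolutely irreducible.

The group $G_i$ acts trivially on $Z_i$ and on $V/U_i$. An element that also acts trivially on $H_i$ has $(g-1)^3=0$, and is the identity by (i). Thus $G_i$ is faithful on $H_i$, and $G$ is the direct product of the $G_i$. It also follows that an element of $G_i$ that is a diagonalizable reflection on $H_i$ is a reflection on $V$. Finally, an element of order $p$ in $G_i$ has $(g-1)^{d_i+2}=0$, so by (i),
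\begin{equation}\label{dimension}
d_i\geq p-3\qquad\text{if $p$ divides }|G_i|.
\end{equation}

{\bf Step Two (the possible components).} Suppose that $p$ divides $|G_i|$, and apply the classification to its action on $H_i$.

In case (1), there are two conjugate reflections with the same root in $H_i$ and different mirrors. Their quotient has order $p$, contrary to (ii).

In case (2), suppose that the mirror of a reflection $s_a\in G_i$ contains an isotropic vector $z\neq0$. Then the conjugate $s_{a+z}$ lies in $G_i$, and $s_as_{a+z}$ has order $p$, contrary to (ii). So all the mirrors are anisotropic. This forces $d_i=3$, and then $p=5$ by \eqref{dimension}. The ten reflections with anisotropic mirror in $O_3(\mathbb F_5)$ generate the group $\Sigma_5$ of case (3).

In case (5), $p$ is $5$ or $7$. At $7$, the group $G_{24}$ is excluded by \eqref{dimension}. At $5$, the groups $G_{23}$, $G_{27}$ and $G_{30}$ are excluded by (ii), and the reductions of $G_{32}$, $G_{33}$ and $G_{34}$ are not defined over $\mathbb F_5$. There remain $G_{29}$ and $G_{31}$ at $5$, the group $G_{34}$ at $7$, and the Weyl groups of $E_6$, $E_7$ and $E_8$. All of these are defined over $\Z_p$ \cite{CE}.

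Call a component \emph{degenerate} if it is $\Sigma_m$ with $p\mid m$. For every other component, including those of order prime to $p$, we have now seen that $H_i$ lifts to a $\Z_pG_i$--lattice. Reflections lift to reflections, since their orders are prime to $p$.

{\bf Step Three (nondegenerate components split off).} We claim that for such a component $Z_i=0$ and $V=U_i\oplus V^{G_i}$.

Suppose first that $G_i$ is $\Sigma_m$ with $p\nmid m$, or the Weyl group of $E_6$. It is then generated by $d_i$ reflections. So $\dim U_i\leq d_i$ and $V^{G_i}$ has codimension at most $d_i$, and the claim follows.

Otherwise $G_i$ has a normal subgroup $A$ of order prime to $p$ with $H_i^A=0$: take $G_i$ itself, its diagonal subgroup, or its center. Then $V=[V,A]\oplus V^A$ and $[V,A]\cong H_i$. The composition factors of $V^A$ are trivial, and $G_i$ is generated by elements of order prime to $p$, so $G_i$ acts trivially on $V^A$. Again the claim follows.

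We may therefore split off these components, and assume that $G=\prod\Sigma_{m_i}$ with $p\mid m_i$ for all $i$.

{\bf Step Four (degenerate components).} The reflections of $G$ are now the transpositions in its factors. Let $A_i\subseteq\F^{m_i}$ consist of the vectors with coordinate sum zero. It contains $\mathbf 1_i=(1,\dots,1)$. Normalize the roots and the forms $\alpha_s$ of the adjacent transpositions so that their pairings form a block sum of Cartan matrices of type $A$. Sending simple roots to simple roots defines a $G$--map
\[
\iota\colon\bigoplus_iA_i\longrightarrow V .
\]
Its kernel pairs trivially with every $\alpha_s$, so it lies in the span of the $\mathbf 1_i$.

We claim that $\iota$ is injective. If not, let $\iota(\sum c_i\mathbf 1_i)=0$, with some $c_i\neq0$. Put $x_i=c_i(1,2,\dots,m_i)\in A_i$ and $x=\sum x_i$. Let $g\in G$ shift the coordinates cyclically in every factor, in the direction for which
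\[
gx=x+\sum_ic_i\mathbf 1_i .
\]
Then $g$ fixes $\iota(x)$ but not $x$. A transposition fixes $\iota(x)$ only if the two corresponding coordinates of $x$ are equal, and then it fixes $x$. So the stabilizer of $\iota(x)$ is not generated by reflections, contrary to Serre's theorem.

Hence the simple roots extend to a basis of $V$. Let $L$ be the free $\Z_p$--module on this basis. For each adjacent transposition $s$, lift $\alpha_s$ to a form on $L$ whose values on the simple roots are given by the integral Cartan matrix. The resulting reflections of $L$ satisfy the Coxeter relations of $\prod\Sigma_{m_i}$, and so they lift $G$.
\end{proof}

The argument for the next lemma is due to Kemper \cite{Kem}.

\begin{lemma}\label{hone}
Under the hypotheses of Proposition \ref{padic}, $H^1(G;S)=0$.
\end{lemma}

\begin{proof}
The image of the transfer $S\to S^G$ is an ideal that annihilates $H^1(G;S)$. Some transfer is nonzero at any geometric point whose stabilizer has order prime to $p$. The fixed spaces of the elements of order $p$ have codimension at least $p-2\geq3$. So this ideal of the polynomial ring $S^G$ has height at least three, and contains a regular sequence $a_1,a_2,a_3$. (If it is the unit ideal there is nothing to prove.)

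Given a cocycle $z$, choose $b_i\in S$ whose coboundary is $a_iz$. The elements $u_{ij}=a_ib_j-a_jb_i$ are invariant, and
\[
a_1u_{23}-a_2u_{13}+a_3u_{12}=0 .
\]
Hence $u_{12}=a_1r_2-a_2r_1$ with $r_1,r_2\in S^G$, that is, $a_1(b_2-r_2)=a_2(b_1-r_1)$. Since $a_1$ and $a_2$ are coprime in $S$, we have $b_1-r_1=a_1b$ for some $b\in S$. Then $z$ is the coboundary of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to the suspension spectrum shows that (a) implies (b). A polynomial algebra is integrally closed, so (b) implies (c) by Theorems \ref{separable} and \ref{lifting}. By Lemma \ref{jordan}, (c) implies (d).

Assume (d), and let $W\subseteq GL(L)$ be the lift given by Proposition \ref{padic}. The group $H^1(W;\Z_p[L])/p$ embeds in $H^1(G;S)$, which is zero by Lemma \ref{hone}. By finite generation in each degree, $H^1(W;\Z_p[L])=0$. Therefore
\[
\Z_p[L]^W\otimes\F=S^G .
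\]
Lifting the generators of $S^G$ shows that $\Z_p[L]^W$ is polynomial, and the existence theorem quoted above gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{lowrank}]
If the domain is stably realizable, then by Theorems \ref{separable} and \ref{lifting} it is $S^G$ for a group that lifts to $\Z/p^2$. An element of order $p$ would have a Jordan block of size between $2$ and $n\leq p-2$, contrary to Lemma \ref{jordan}.

Conversely, a group of order prime to $p$ lifts to $GL_n(\Z_p)$. The Borel construction for its action on $K(\Z_p^n,2)$ has cohomology $S^G$, as in \cite{CE}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kam}]
By Theorem \ref{lifting}, the first assertion follows if $\widehat T_n$ does not lift to $\Z/p^2$. For $p\geq5$ this is Lemma \ref{jordan}, applied to a transvection. For $p=3$ and $n\geq3$, the extension $GL_n(\Z/9)\to GL_n(\mathbb F_3)$ does not split \cite{Sah}. Its kernel is an abelian $3$--group, so it does not split over the Sylow subgroup $\widehat T_n$ either.

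By \cite{PW}, the duals of $\mathcal K_{n,*}$ and $\widetilde{\mathcal K}_{n,*}$ are isomorphic over the Steenrod algebra to rings $S^G$ with $\widehat T_n\subseteq G$. This excludes all but the listed cases. For $n=1$ the groups have order prime to $p$, and Corollary \ref{lowrank} applies. For $(n,p)=(2,3)$ both groups are $GL_2(\mathbb F_3)$, whose ring of invariants was realized by Zabrodsky \cite{Zab}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} J F Adams, C W Wilkerson, \emph{Finite $H$--spaces and algebras over the Steenrod algebra}, Ann. of Math. 111 (1980) 95--143.

\bibitem{AG} K K S Andersen, J Grodal, \emph{The Steenrod problem of realizing polynomial cohomology rings}, J. Topol. 1 (2008) 747--760.

\bibitem{AGMV} K K S Andersen, J Grodal, J M M{\o}ller, A Viruel, \emph{The classification of $p$--compact groups for $p$ odd}, Ann. of Math. 167 (2008) 95--210.

\bibitem{Bou} N Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris (1968).

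\bibitem{BM} S R Bullett, I G Macdonald, \emph{On the Adem relations}, Topology 21 (1982) 329--332.

\bibitem{CE} A Clark, J Ewing, \emph{The realization of polynomial algebras as cohomology rings}, Pacific J. Math. 50 (1974) 425--434.

\bibitem{DMW} W G Dwyer, H R Miller, C W Wilkerson, \emph{Homotopical uniqueness of classifying spaces}, Topology 31 (1992) 29--45.

\bibitem{Kem} G Kemper, \emph{On the Cohen--Macaulay property of modular invariant rings}, J. Algebra 215 (1999) 330--351.

\bibitem{KM} G Kemper, G Malle, \emph{The finite irreducible linear groups with polynomial ring of invariants}, Transform. Groups 2 (1997) 57--89.

\bibitem{Lan} J Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$--groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992) 135--244.

\bibitem{LZ} J Lannes, S Zarati, \emph{Sur les foncteurs d\'eriv\'es de la d\'estabilisation}, Math. Z. 194 (1987) 25--59.

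\bibitem{LS} H H Li, W M Singer, \emph{Resolutions of modules over the Steenrod algebra and the classical theory of invariants}, Math. Z. 181 (1982) 269--286.

\bibitem{Liu} A Liulevicius, \emph{The factorization of cyclic reduced powers by secondary cohomology operations}, Mem. Amer. Math. Soc. 42 (1962).

\bibitem{Neu} M D Neusel, \emph{Inseparable extensions of algebras over the Steenrod algebra with applications to modular invariant theory of finite groups}, Trans. Amer. Math. Soc. 358 (2006) 4689--4720.

\bibitem{Not} D Notbohm, \emph{Spaces with polynomial mod-$p$ cohomology}, Math. Proc. Cambridge Philos. Soc. 126 (1999) 277--292.

\bibitem{PW} D J Pengelley, F Williams, \emph{The odd-primary Kudo--Araki--May algebra of algebraic Steenrod operations and invariant theory}, Geom. Topol. Monogr. 11 (2007) 217--243.

\bibitem{Sah} C-H Sah, \emph{Cohomology of split group extensions, II}, J. Algebra 45 (1977) 17--68.

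\bibitem{SS} L Smith, R M Switzer, \emph{Realizability and nonrealizability of Dickson algebras as cohomology rings}, Proc. Amer. Math. Soc. 89 (1983) 303--313.

\bibitem{Ste} N E Steenrod, \emph{The cohomology algebra of a space}, Enseign. Math. 7 (1961) 153--178.

\bibitem{Wag1} A Wagner, \emph{Collineation groups generated by homologies of order greater than $2$}, Geom. Dedicata 7 (1978) 387--398.

\bibitem{Wag2} A Wagner, \emph{Determination of the finite primitive reflection groups over an arbitrary field of characteristic not two, I--III}, Geom. Dedicata 9 (1980) and 10 (1981).

\bibitem{Wil} C W Wilkerson, \emph{Rings of invariants and inseparable forms of algebras over the Steenrod algebra}, Contemp. Math. 293 (2002) 381--396.

\bibitem{Zab} A Zabrodsky, \emph{On the realization of invariant subgroups of $\pi_*(X)$}, Trans. Amer. Math. Soc. 285 (1984) 467--496.

\bibitem{ZS} A E Zalesskii, V N Serezhkin, \emph{Finite linear groups generated by reflections}, Math. USSR Izv. 17 (1981) 477--503.

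\end{thebibliography}

\end{document}
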